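# A short proof of Xu's signature theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved Zuber's conjecture on the signature of the intersection forms of $sl(N)$ graphs by showing that two explicit lists of $N$ trigonometric quantities have the same numbers of positive, negative and zero entries. We give a half-page proof of his theorem. The signs in both lists are read from the slopes of one periodic function at its zeros. The theorem then says that this function crosses the axis upward as often as downward.

## 1. Introduction

Let $N\ge 2$, and let $\lambda=(\lambda_1,\dots,\lambda_{N-1})$ be a tuple of positive real numbers with $\lambda_1+\dots+\lambda_{N-1}<1$. For $1\le i,j\le N$ put

$$
p_i=\sum_{k=i}^{N-1}\lambda_k-\frac1N\sum_{k=1}^{N-1}k\lambda_k ,
$$

$$
q_i=-Np_i+\frac{N+1}{2}-i,
\qquad
g_j=(-1)^j\prod_{r=1}^N 2\cos\pi\Big(p_r-\frac jN\Big).
$$

For a finite list $L$ of real numbers, let $b_+(L)$, $b_-(L)$ and $b_0(L)$ be the numbers of its positive, negative and zero entries.

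**Theorem 1** (Xu [X, Theorem 1]). *The lists $G=(g_1,\dots,g_N)$ and $Q=(\cos\pi q_1,\dots,\cos\pi q_N)$ satisfy*

$$
b_+(G)=b_+(Q),\qquad b_-(G)=b_-(Q),\qquad b_0(G)=b_0(Q).
$$

### Previous work

Theorem 1 implies a conjecture of Zuber [Z, Conjecture 2.5], recalled in Section 3. Zuber himself proved the part of the conjecture that counts zeros. As explained in [X], the case of fusion graphs also follows from the work of Gusein-Zade and Varchenko [GV], combined with Steenbrink's Hodge-theoretic signature formula [S].

The only earlier proof of the full theorem that I know is Xu's. It has four stages.

1. A lemma matches the zero entries of the two lists.
2. The simplex of parameters $\lambda$ is cut into chambers. In each chamber the indices are grouped into blocks, and the signs are computed by cases.
3. The difference of the two signatures is written as a sum of parity terms over the blocks, and this sum is shown to cancel.
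4. A separate wall-crossing argument treats parameters on the walls of the chambers.

Related sign counts occur elsewhere. Beukers and Heckman [BeH, Theorem 4.5] compute the signature of a hypergeometric Hermitian form from the relative position of two disjoint sets of points on a circle. Jouve and Rodriguez-Villegas [JR] explain that result through Hermite's theorem and the Cauchy index. In the symmetric case $\lambda_k=\lambda_{N-k}$, the $g_j$ are the eigenvalues of a real symmetrized Stokes matrix studied by Horocholyn [H], who finds their signs when none vanishes. Balnojan and Hertling [BaH] attach spectral numbers to such Stokes matrices by a recipe like the one defining $q_i$, and relate them to polarized mixed Hodge structures.

### What is new

The contribution of this paper is the proof in Section 2. It rests on identities (2) and (3), which show that the entries of $G$ and $-Q$ are, up to positive factors, the slopes of a single periodic function at its zeros.

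These two applications of the product rule replace all four stages above. The parameter $\lambda$ stays fixed, no individual sign of $g_j$ or $\cos\pi q_i$ has to be determined, and zero entries are covered by the same count. The proof uses only elementary calculus and no cited result.

The principle of counting crossings with sign is classical, and is the one behind the Cauchy index. Reading the sign of a product of sines from the order of points on a circle is also standard; see [BeH] and [H].

## 2. Proof of Theorem 1

Since $p_i-p_{i+1}=\lambda_i$, we have

$$
p_1>p_2>\dots>p_N>p_1-1. \tag{1}
$$

This is the only property of the $p_i$ that we use. Put

$$
S(x)=\sin N\pi x,\qquad P(x)=\prod_{r=1}^N2\cos\pi(p_r-x),\qquad H=SP .
$$

Replacing $x$ by $x+1$ multiplies both $S$ and $P$ by $(-1)^N$, so $H$ is a smooth function on the circle $\mathbb R/\mathbb Z$. Modulo $1$, the zeros of $S$ are the $N$ points $j/N$. The zeros of $P$ are the $N$ points $x_i=p_i-\frac12$, which are distinct modulo $1$ by (1). Each of $S$ and $P$ has only simple zeros.

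**The slopes.** At the zeros of $S$,

$$
H'(j/N)=S'(j/N)\,P(j/N)=N\pi\, g_j . \tag{2}
$$

At the zeros of $P$ we have $Nx_i=\frac12-i-q_i$, so $S(x_i)=(-1)^i\cos\pi q_i$. Also

$$
P'(x_i)=2\pi\prod_{r\ne i}2\sin\pi(p_i-p_r)
$$

has sign $(-1)^{i-1}$, because by (1) the factors with $r<i$ are negative and the others are positive. Hence

$$
H'(x_i)=S(x_i)\,P'(x_i)=-|P'(x_i)|\cos\pi q_i . \tag{3}
$$

**The count.** A zero of $H$ has slope $0$ exactly when it is a common zero of $S$ and $P$. Let $z$ be the number of common zeros on the circle. By (2) and (3),

$$
b_0(G)=z=b_0(Q).
$$

At a common zero both $S$ and $P$ change sign, so $H$ does not. At each of its other $2(N-z)$ zeros, $H$ crosses the axis with nonzero slope. Upward and downward crossings alternate around the circle, so exactly $N-z$ of them are upward. By (2) and (3), this says

$$
b_+(G)+b_-(Q)=N-z .
$$

But $b_+(Q)+b_-(Q)=N-z$ as well, so $b_+(G)=b_+(Q)$. Both lists have $N$ entries, so also $b_-(G)=b_-(Q)$. $\qquad\blacksquare$

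**Example.** Take $N=3$ and $\lambda=(\frac29,\frac1{18})$. Then $p=(\frac16,-\frac1{18},-\frac19)$ and $q=(\frac12,\frac16,-\frac23)$. Each list has one entry of each kind:

| zero of $H$ mod $1$ | $0$ | $1/3$ | $7/18$ | $4/9$ | $2/3$ |
|---|---|---|---|---|---|
| sign of slope | $+$ | $-$ | $+$ | $-$ | $0$ |
| meaning | $g_3>0$ | $g_1<0$ | $\cos\pi q_3<0$ | $\cos\pi q_2>0$ | $g_2=\cos\pi q_1=0$ |

## 3. Zuber's conjecture

For completeness we deduce the conjecture from Theorem 1. As in [X, §2.3], the deduction uses a cyclic symmetry.

A class II graph in the sense of [Z, §1.2] comes with an integer $h$, a real symmetric intersection form, and a finite multiset of exponents. Each exponent is a tuple of $N-1$ positive integers with sum less than $h$. Dividing the exponents by $h$ gives a multiset $E$ of points $\lambda$ to which Theorem 1 applies.

We use two elementary consequences of Zuber's axioms.

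* **(a)** [Z, Proposition 1.2 and its proof] The multiset $E$ is invariant under
$$\sigma(\lambda)=\Big(1-\sum_k\lambda_k,\ \lambda_1,\dots,\lambda_{N-2}\Big).$$
* **(b)** [Z, (34)] The eigenvalues of the intersection form are
$$\prod_{r=1}^N\big(1+e^{-2\pi\sqrt{-1}\,p_r(\lambda)}\big),\qquad \lambda\in E.$$

Since $\sum_r p_r=0$, the product in (b) equals $\prod_r2\cos\pi p_r(\lambda)=g_N(\lambda)$. Zuber attaches to each exponent the charge $-Np_N(\lambda)-\frac{N-1}2$ [Z, (46)], which is $q_N(\lambda)$. His conjecture is therefore the following statement.

**Corollary 2** (Xu). *The intersection form of a class II graph has as many positive, negative and zero eigenvalues as the list $(\cos\pi q_N(\lambda))_{\lambda\in E}$ has positive, negative and zero entries, respectively.*

*Proof.* Writing $p_i=p_i(\lambda)$, we have

$$
p(\sigma\lambda)=(p_N+1,\,p_1,\dots,p_{N-1})-\tfrac1N(1,\dots,1),
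$$

because both sides have sum zero and the same consecutive differences. Substituting into the definitions gives, with indices modulo $N$,

$$
g_j(\sigma\lambda)=g_{j+1}(\lambda),\qquad q_i(\sigma\lambda)=q_{i-1}(\lambda).
$$

By (a), the multiset $(g_j(\lambda))_{\lambda\in E}$ is therefore independent of $j$, and the multiset $(q_i(\lambda))_{\lambda\in E}$ is independent of $i$. Summing Theorem 1 over $\lambda\in E$ gives, for each $s\in\{+,-,0\}$,

$$
N\,b_s\big((g_N(\lambda))_{\lambda\in E}\big)=N\,b_s\big((\cos\pi q_N(\lambda))_{\lambda\in E}\big).
$$

Divide by $N$ and use (b). $\qquad\blacksquare$

## 4. Two remarks

**A weaker hypothesis.** Section 2 does not use $\sum_r p_r=0$. It proves Theorem 1 for all real $p_1,\dots,p_N$ satisfying (1), with $q_i$ and $g_j$ defined by the same formulas.

**An explicit matching.** The proof also gives a sign-preserving bijection between the two lists. First pair $g_j$ with $\cos\pi q_i$ whenever $j/N\equiv x_i \pmod 1$; these are the zero entries. Among the remaining zeros of $H$, choose a point $j/N$ and a point $x_i$ that are neighbours on the circle. Their slopes have opposite signs, so $g_j$ and $\cos\pi q_i$ have the same sign by (2) and (3). Pair these entries and delete the two points. The remaining slopes still alternate in sign, so the step can be repeated until all entries are paired.
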